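\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\title{Length-Independent Proximity Gaps up to the Johnson Radius\\ for Algebraic Geometry and Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Xing, Yuan and Zhu proved that one-point algebraic geometry codes of length $n$ over $\F_q$ have correlated agreement with error $O(1/q)$ up to half the designed distance, and with error $O(n/q)$ up to the Johnson radius. They also showed that the first bound can fail beyond half the distance.

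We remove the factor $n$ throughout the Johnson range in two settings. If the curve and the evaluation points are defined over a subfield $\F_{q_0}$, the error is $O(q_0/q)$, and this dependence on $q_0$ is optimal. This gives explicit asymptotically good codes over a fixed field with any prescribed error up to the Johnson radius. If the characteristic exceeds a constant multiple of $n$, the error is $O(1/q)$. This improves the known bounds even for Reed--Solomon codes over prime fields. In both settings, for long codes, the mutual correlated agreement error at gap $\eta$ from the Johnson radius improves from $O(n/(\eta^3q))$ to $O(n/(\eta q))$.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $X$ be a smooth projective geometrically irreducible curve of genus $g$ over a field $\F_q$ of characteristic $p$. Let $P_1,\dots,P_n,P_\infty$ be distinct rational points and let $G=mP_\infty$ with $1\le m<n$. Write $\cL_q(G)$ for the Riemann--Roch space over $\F_q$. The one-point algebraic geometry (AG) code is
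\[
\cC=\{(f(P_1),\dots,f(P_n)):f\in\cL_q(G)\}.
\]
Reed--Solomon (RS) codes are the case $X=\mathbb P^1$.

Fix integers $\ell\ge1$ and $e\ge0$. A \emph{received curve} is a tuple $r=(r_1,\dots,r_n)$ of polynomials in $\F_q[Z]$ of degree at most $\ell$. A \emph{code curve} is a polynomial $v\in\cL_q(G)[Z]$ of degree at most $\ell$. It \emph{matches $r$ at $i$} if $v(P_i,Z)=r_i(Z)$. A pair $(z,f)\in\F_q\times\cL_q(G)$ is \emph{close} if its \emph{agreement set} $\{i:f(P_i)=r_i(z)\}$ has at least $n-e$ elements. We use the two standard notions, as in \cite{LXYZ}.
\begin{itemize}
\item \emph{Correlated agreement (CA) with slack $\varepsilon$ and error $\sigma$:} for every $r$, if more than $\sigma q$ parameters $z$ occur in close pairs, then some code curve matches $r$ at all but $(1+\varepsilon)e$ coordinates.
\item \emph{Mutual correlated agreement (MCA) with error $\sigma$:} for every $r$, for all but $\sigma q$ parameters $z$, and for every close pair $(z,f)$, some code curve matches $r$ on the whole agreement set of $(z,f)$.
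\end{itemize}
CA implies the proximity gap with the same parameters. Throughout, $\rho\in(0,1)$ is fixed, and constants in $O(\cdot)$ depend only on $\rho$ unless indicated otherwise.

\subsection{Previous results}

Suppose $m\le\rho n$. The best known results for general one-point AG codes are those of Li, Xing, Yuan and Zhu \cite{LXYZ}. Assuming $m\ge2g-1$, they prove:
\begin{itemize}
\item CA with slack $\varepsilon$ and error $O(\ell(\ell+1)/(\varepsilon q))$ for $e\le(1-\varepsilon)(n-m)/2$;
\item MCA, and hence CA, with error $O(\ell n/(\eta^3q))$ for $e\le(1-\sqrt\rho-\eta)n$.
\end{itemize}
Only the first bound is useful for long codes over a fixed field. Their counterexamples show that, without further hypotheses, an $O(1/q)$ bound does not extend to the Johnson range.

For RS codes with a prescribed domain the picture is the same. Improving on \cite{BCIKS}, Ben-Sasson, Carmon, Hab\"ock, Kopparty and Saraf \cite{BCHKS} obtained an error independent of $n$ up to half the distance, and linear in $n$ up to the Johnson radius. The best bound in the Johnson range is $O(\ell n/(\eta^3q))$, due to Dao, Kominers and Thaler \cite{DKT}. In large characteristic, following \cite{BCPZZ}, the radius has been pushed to capacity with error $\mathrm{poly}(n)/q$ \cite{Jer,DKT}. Chiesa, Weissenberg, Yogev and Zheng \cite{CWYZ} obtain error $O_\eta(1/q+n^2/q^2)$ in the Johnson range for a different test, in which the scalar $z$ is replaced by a random affine function of the evaluation point. They also show that for the usual test the factor $n$ is necessary for MCA. The results on folded and random codes in \cite{GG,GGSW,YZ} do not apply to a prescribed RS or AG code.

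\subsection{New results}

We prove a structural statement, a form of the curve-decodability of \cite{GG}. Say that $\cC$ is \emph{$(B,L)$-covered} at radius $e$ if for every received curve there is a list of at most $L$ code curves with the following property: for all but at most $B$ parameters $z$, every close pair $(z,f)$ has $f=v(z)$ for some $v$ in the list. By a standard count (Lemma~\ref{lem:cover}), this gives CA with any slack $\varepsilon>0$, and MCA, with errors
\begin{equation}\label{eq:errors}
\sigma_{\rm CA}=\frac{B+\ell L(1+1/\varepsilon)}q,\qquad
\sigma_{\rm MCA}=\frac{B+\ell L(e+1)}q .
\end{equation}
Say that $\cC$ is \emph{defined over} a subfield $\F_{q_0}$ if $X$ comes from a curve over $\F_{q_0}$ on which $P_1,\dots,P_n,P_\infty$ are rational. Messages, received curves and parameters still range over all of $\F_q$. This is the situation when challenges are drawn from an extension field.

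\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $C=C(\rho)$ with the following property. Let $m\le\rho n$, $g\le n$, $0<\eta<1-\sqrt\rho$ and $e\le(1-\sqrt\rho-\eta)n$.
\begin{enumerate}
\item[(a)] Suppose $\cC$ is defined over $\F_{q_0}$, and let $\kappa\ge C\ell/\eta^3$ be a power of $q_0$. Then $\cC$ is $(C\ell\kappa/\eta^3,\ C/\eta)$-covered at radius $e$.
\item[(b)] Suppose $p\ge C(n+\ell)/\eta^2$. Then $\cC$ is $(C\ell^2/\eta^5,\ C/\eta)$-covered at radius $e$.
\end{enumerate}
\end{theorem}

Part (a) holds in every characteristic, and one may take $\kappa=q_0$ once $q_0\ge C\ell/\eta^3$. Part (b) includes RS codes on arbitrary domains. The hypothesis $g\le n$ follows from the hypothesis $m\ge2g-1$ of \cite{LXYZ}. The resulting bounds on $\sigma q$ in the Johnson range are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
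&Previous \cite{LXYZ,DKT}&Theorem \ref{thm:main}(a)&Theorem \ref{thm:main}(b)\\
\midrule
CA, slack $\varepsilon$&$O(\ell n/\eta^3)$&$O(\ell\kappa/\eta^3+\ell/(\eta\varepsilon))$&$O(\ell^2/\eta^5+\ell/(\eta\varepsilon))$\\
MCA&$O(\ell n/\eta^3)$&$O(\ell\kappa/\eta^3+\ell n/\eta)$&$O(\ell^2/\eta^5+\ell n/\eta)$\\
\bottomrule
\end{tabular}
\end{center}

Part (a) extends the fixed-alphabet result \cite[Corollary 1.3]{LXYZ} from relative radius $(1-\rho)/2$ to $1-\sqrt\rho$.

\begin{corollary}\label{cor:fixed}
Fix $\rho,\eta,\ell,\varepsilon$ and a square prime power $q_0$ with $2/(\sqrt{q_0}-1)<\rho$. Take the Garcia--Stichtenoth tower over $\F_{q_0}$, evaluate at all $\F_{q_0}$-rational points other than $P_\infty$, and put $m=\lfloor\rho n\rfloor$. Over any extension $\F_q$, the resulting codes have unbounded length and rate tending to $\rho-1/(\sqrt{q_0}-1)$. At all high enough levels they have CA with slack $\varepsilon$ and error $C'/q$ for every $e\le(1-\sqrt\rho-\eta)n$, where $C'$ depends on neither $n$ nor $q$.
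\end{corollary}

This follows from Theorem~\ref{thm:main}(a) and \eqref{eq:errors}, since $g/n\to1/(\sqrt{q_0}-1)$ along the tower \cite{GaS}. In particular, any prescribed error is attained over one fixed field.

\paragraph{Sharpness.} Fix $p$ and let $q_0=p^{2h}$ with $h\ge2$. At every level of the tower, \cite[Proposition 5.1]{LXYZ} gives a code over $\F_{q_0}$ with $m\le16n/(15p^3)$, a radius $e\le(1-1/p)n$, and a line $u_0+Zu_1$ with at least $(q_0-1)/(p-1)$ close parameters, such that $u_1$ has distance at least $(1+1/p)e$ from the code. This distance is unchanged over an extension $\F_q$, as one sees by applying an $\F_{q_0}$-linear projection $\F_q\to\F_{q_0}$. The example therefore forces $\sigma_{\rm CA}=\Omega_p(q_0/q)$ for values of $\rho,\eta,\varepsilon$ depending only on $p$. So the linear dependence on $q_0$ in (a) is optimal, and (b) is false in fixed characteristic. We do not claim that the powers of $\eta$, or the threshold on $p$ in (b), are optimal.

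\medskip
We prove two further results. The first improves the half-distance theorem of \cite{LXYZ} with no extra hypothesis. It lowers the error from $O(\ell(\ell+1)/(\varepsilon q))$ to $O(\ell/(\varepsilon q))$, which matches the RS bound.

\begin{theorem}\label{thm:half}
For any genus, if $2e<n-m$ then $\cC$ is $\bigl(\frac{2\ell n}{n-m-2e},\,1\bigr)$-covered at radius $e$.
\end{theorem}

The second applies at any radius. A $(B,L)$-covered code with $B<q$ has list size at most $L$ (take $r$ constant), and lists can be superpolynomial just beyond the Johnson radius \cite{AGG}. So a list-decoding hypothesis is needed there. For codes defined over a small subfield, list decodability of a slightly larger code is enough.

\begin{theorem}\label{thm:list}
Let $\cC$ be defined over $\F_{q_0}$. Let $h\ge g$ and $L\ge1$ be integers, and put
\[
t=\lfloor 2n/(h+1-g)\rfloor,\qquad m^+=m+(L+1)(\ell+1)h .
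\]
Suppose $m^+<n-e$, $q_0\ge(t+2)\ell$ and $q_0>\binom{L+1}2$. If the code over $\F_{q_0}$ with divisor $m^+P_\infty$ has at most $L$ codewords in every Hamming ball of radius $e$, then $\cC$ is $(q_0^{\,t+1}+\ell L,\ L)$-covered at radius $e$.
\end{theorem}

For $h=\lfloor\delta n\rfloor$ and $g\le\delta n/2$ we have $t\le4/\delta$, so this bound is also independent of $n$ when $q_0$ is fixed.

\subsection{Method and credit}

As in \cite{GS,BCIKS,BCHKS,LXYZ}, we find a polynomial $Q(Y,Z)$ with $Q(f,z)=0$ for all close pairs, and count the close pairs on each irreducible factor $R$. Earlier proofs then expand $f$ to order $m$ at a point of $X$, which costs the factor $n$. We replace this step.

In (a), a close pair and its Frobenius conjugate have the same agreement set. This forces an equation of bounded degree on the product of the curve $R=0$ and its conjugate. Elimination then gives a relation of bounded degree between $z$ and $z^\kappa$. Conjugates of messages were used for list decoding by Guruswami and Xing \cite{GX}. Interpolation in several message variables comes from \cite{CS,PV}, and our final substitution is like the one in \cite{PV}.

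In (b), we expand the root of $R$ in the variable $Z$ rather than along $X$. By tameness, its Taylor coefficients acquire extra poles only where $X\times\{z\}$ fails to meet the reduced discriminant curve transversally. Summed over all $z$, these failures have total multiplicity linear in $n$. So for all but a bounded number of $z$, the coefficient of order $\ell+1$ has more zeros than poles and must vanish.

\section{Preliminaries}\label{sec:prelim}

The following count appears in \cite{GG,BCHKS,LXYZ}.

\begin{lemma}\label{lem:cover}
A $(B,L)$-covered code has CA and MCA with the errors \eqref{eq:errors}.
\end{lemma}

\begin{proof}
Let $v$ be in the list, and suppose it fails to match $r$ at exactly $w$ coordinates. At each of these, $v(P_i,z)=r_i(z)$ for at most $\ell$ values of $z$. So if $(z,v(z))$ is close for $M$ values of $z$, then $w(M-\ell)\le eM$.

If the conclusion of CA fails, then $w>(1+\varepsilon)e$, and so $M\le\ell w/(w-e)\le\ell(1+1/\varepsilon)$.

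For MCA, let $M$ count only the close pairs $(z,v(z))$ that violate the MCA condition. The agreement set of each contains one of the $w$ coordinates, so $M\le\ell w$. If $M>\ell$, then $M(M-\ell)\le\ell w(M-\ell)\le\ell eM$. Hence $M\le\ell(e+1)$.

In both cases, sum over the list and add $B$.
\end{proof}

From now on fix a received curve $r$ and put $A=n-e$. In all our theorems $A>m$. Let $\F$ be the algebraic closure of $\F_q$ and let $K=\F(X)$. Points, divisors, local rings $\cO_P$ and spaces $\cL(\cdot)$ are taken over $\F$.

The \emph{weight} $\wt R$ of $R\in K[Y,Z]$ is its degree when $Y$ has weight $\ell$ and $Z$ has weight $1$. It is additive in products and is unchanged by the substitution $Y\mapsto Y+r_i(Z)$. We use the following standard consequence of the degree bound for $\Res_Y$, valid over any field.
\begin{quote}
(Res) Let $R$ be irreducible of positive $Y$-degree, with $R\nmid R'$. If the degrees of $R$ and $R'$ in $(Y,Z)$ are at most $(a,b)$ and $(a',b')$, then their common zeros have at most $ab'+a'b$ distinct $Z$-coordinates.
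\end{quote}

A \emph{family} is a set $S\subseteq\F_q$ together with one close pair $(z,f_z)$ for each $z\in S$. We write $I_z$ for the agreement set of $(z,f_z)$. A polynomial $R$ \emph{vanishes on} the family if $R(f_z,z)=0$ for all $z\in S$. Let $M(R)$ be the largest size of a family on which $R$ vanishes. Call an irreducible $R\in K[Y,Z]$ of positive $Y$-degree \emph{extraneous} if it is not a scalar multiple of $Y-v$ for a code curve $v$.

Suppose a nonzero $Q\in K[Y,Z]$ vanishes at all close pairs. Factor it as $Q_0(Z)$ times irreducible polynomials of positive $Y$-degree. At most $\deg_YQ$ code curves $v$ satisfy $Y-v\mid Q$. These curves account for all close pairs outside a set of at most
\begin{equation}\label{eq:exc}
\deg Q_0+\sum_{R\mid Q\ \text{extraneous}}M(R)
\end{equation}
parameters. It therefore suffices to bound $M(R)$.

\paragraph{Reduction at the evaluation points.}
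Let $R$ be irreducible, with $a=\deg_YR\ge1$ and $b=\wt R\ge\ell a$. When working at $P_i$, scale $R$ so that its coefficients are regular at $P_i$ and do not all vanish there. Write its reduction in $\F[Y,Z]$ as
\begin{equation}\label{eq:red}
(Y-r_i(Z))^{\mu_i}\,U_i(Y,Z),\qquad\text{where }c_i(Z):=U_i(r_i(Z),Z)\ne0 .
\end{equation}
Then $\deg c_i\le b-\ell\mu_i$. Call $i$ \emph{active} if $\mu_i\ge1$, and let $n'$ be the number of active coordinates.

Suppose $R$ vanishes on a family of size $M\ge1$. If $i$ is inactive and $i\in I_z$, then $c_i(z)=0$. Counting the pairs $(i,z)$ with $i\in I_z$ gives
\begin{equation}\label{eq:active}
A\le n'+(n-n')\,b/M .
\end{equation}

\section{Factors of degree one, and the proof of Theorem \ref{thm:half}}

For $k\ge1$, consider the $2k+\ell$ monomials
\begin{equation}\label{eq:mon}
Z^j\quad(0\le j<k+\ell),\qquad YZ^j\quad(0\le j<k).
\end{equation}
They span the polynomials of $Y$-degree at most one and weight less than $k+\ell$. For a family $S_0$ of size $2k+\ell$, let $\Delta(S_0)\in\cL(kG)$ be the determinant of their values at the points $(f_z,z)$. Let $\epsilon_i$ be the number of $z\in S_0$ with $i\notin I_z$.

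Column operations replace each $YZ^j$ by $(Y-r_i(Z))Z^j$. At $P_i$, these $k$ columns vanish outside $\epsilon_i$ rows. The reduced matrix thus has corank at least $k-\epsilon_i$, so $\ord_{P_i}\Delta(S_0)\ge k-\epsilon_i$. Hence
\begin{equation}\label{eq:det}
\Delta(S_0)\ne0\quad\Longrightarrow\quad km\ge\sum_{i\in J}(k-\epsilon_i)\ \text{ for every }J\subseteq\{1,\dots,n\}.
\end{equation}
The next lemma takes the place of the Polishchuk--Spielman lemma \cite{PS}.

\begin{lemma}\label{lem:linear}
If $R$ is extraneous, $\deg_YR=1$ and $\wt R=b$, then $M(R)\le2bn/(A-m)$.
\end{lemma}

\begin{proof}
Let $R$ vanish on a family $S$ of size $M$. If $b=\ell$, then $R$ is a scalar multiple of $Y-v$ with $v\in K[Z]$ of degree at most $\ell$. If $M>\ell$, Lagrange interpolation would make $v$ a code curve. So $M\le\ell$ in this case.

Now let $k=b-\ell\ge1$. We may assume $M\ge2b>2k+\ell$. Write $R=R_1Y+R_0$, so that $\deg R_1\le k$ and $\deg R_0\le k+\ell$.

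We claim that $\Delta(S_0)\ne0$ for every subfamily $S_0$ of size $2k+\ell$. Otherwise some nonzero $R'=R_1'Y+R_0'$ of weight less than $b$ vanishes on $S_0$. Then $R_1R_0'-R_0R_1'$ has degree less than $2k+\ell$ and has $2k+\ell$ roots, so it is zero. Since $R_0$ and $R_1$ are coprime, $R$ divides $R'$. This is impossible because $\wt R'<\wt R$.

For active $i$, the reduction \eqref{eq:red} is $c_i(Z)(Y-r_i(Z))$ with $\deg c_i\le k$. So $i\notin I_z$ for at most $k$ values $z\in S$. For a uniformly random $S_0$, the mean of $\epsilon_i$ is therefore at most $k(2k+\ell)/M\le2bk/M$. Averaging \eqref{eq:det}, with $J$ the set of active coordinates, gives $m\ge n'(1-2b/M)$. Together with \eqref{eq:active}, this gives $A-m\le2bn/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Each $z$ occurs in at most one close pair, so the close pairs form a family $S$. Put $k=\lfloor e\ell/(n-m-2e)\rfloor+1$. If some $\Delta(S_0)$ were nonzero, \eqref{eq:det} would give $km\ge nk-e(2k+\ell)$. This says $k(n-m-2e)\le e\ell$, which is false. So the monomials \eqref{eq:mon} are $K$-linearly dependent on $S$. (This is also true if $|S|<2k+\ell$.) We obtain a nonzero $Q$ vanishing on $S$, with $\deg_YQ\le1$ and
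\[
\wt Q\le k+\ell-1\le\frac{\ell(A-m)}{n-m-2e}.
\]
By Lemma~\ref{lem:linear}, the quantity \eqref{eq:exc} is at most $2n\wt Q/(A-m)\le2\ell n/(n-m-2e)$.
\end{proof}

\section{Interpolation in the Johnson range}\label{sec:interp}

In Sections \ref{sec:interp}--\ref{sec:char} we assume $m\le\rho n$, $g\le n$ and $A\ge(\sqrt\rho+\eta)n$. In particular $A-m\ge(\sqrt\rho-\rho)n$.

\begin{lemma}\label{lem:interp}
Let $r^{(1)},\dots,r^{(t)}$ be received curves, and let $s,d,D$ be positive integers with
\begin{equation}\label{eq:count}
D^t\binom{d+t}t\Bigl(sA-g-\frac{t}{t+1}\,dm\Bigr)>n\binom{s+t}{t+1}(D+\ell d)^t .
\end{equation}
Then there is a nonzero $Q=\sum_{|\mathbf j|\le d}Q_{\mathbf j}\,Y_1^{j_1}\cdots Y_t^{j_t}$ with the following properties. Each $Q_{\mathbf j}$ lies in $\cL((sA-1-|\mathbf j|m)P_\infty)[Z_1,\dots,Z_t]$ and has degree less than $D$ in each variable. Moreover, $Q(f_1,\dots,f_t,z_1,\dots,z_t)=0$ whenever $f_k\in\cL(G)$, $z_k\in\F$, and there are $A$ coordinates $i$ at which $f_k(P_i)=r_i^{(k)}(z_k)$ for all $k$.
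\end{lemma}

\begin{proof}
The mean of $|\mathbf j|$ is $td/(t+1)$. So by Riemann's inequality, the left side of \eqref{eq:count} is a lower bound for the number of unknowns over $\F$. For each $i$, substitute $Y_k=r_i^{(k)}(Z_k)+W_k$ and expand in a uniformizer $\pi$ at $P_i$. Require the coefficient of every monomial of degree less than $s$ in $\pi,W_1,\dots,W_t$ to vanish. There are $\binom{s+t}{t+1}$ such coefficients, and each has degree less than $D+\ell d$ in every $Z_k$. So a nonzero solution exists. The function $Q(f_1,\dots,z_t)$ lies in $\cL((sA-1)P_\infty)$ and vanishes to order at least $s$ at $A$ points. Hence it is zero.
\end{proof}

\paragraph{One curve.} Take $t=1$, $s=\lceil2/\eta\rceil$, $d=\lfloor s/\sqrt\rho\rfloor$ and $D=(s+2)\ell d$. Then
\[
(d+1)\Bigl(sA-g-\frac{dm}2\Bigr)\ge\frac s{\sqrt\rho}\Bigl(\frac{s\sqrt\rho}2+1\Bigr)n\ge\frac{s(s+2)}2\,n ,
\]
and \eqref{eq:count} follows from $(s+2)^2>(s+1)(s+3)$. Fix the resulting $Q(Y,Z)$. It vanishes at all close pairs, and
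\begin{equation}\label{eq:Q}
\deg_YQ=O(1/\eta),\qquad \wt Q=O(\ell/\eta^2),\qquad \sum_{R\mid Q}\deg_YR\cdot\wt R=O(\ell/\eta^3).
\end{equation}
This gives the list size in Theorem~\ref{thm:main}. By Lemma~\ref{lem:linear}, $Q_0$ and the factors of $Y$-degree one contribute $O(\ell/\eta^2)$ to \eqref{eq:exc}. It remains to bound $M(R)$ for the irreducible factors with $\deg_YR\ge2$.

\paragraph{Two curves.} Take $t=2$, $d=\lfloor s\rho^{-1/3}\rfloor$ and $D=s\ell d$, with $s$ large, and divide \eqref{eq:count} by $nD^2$. Using only $A\ge\sqrt\rho\,n$, the left side is at least $(\frac12\rho^{-1/6}-\frac13)s^3-O(s^2)$. The right side is $\frac16s^3+O(s^2)$. Since $\rho^{-1/6}>1$, \eqref{eq:count} holds for some $s$ depending only on $\rho$. Let $d_0=d_0(\rho)$ be the corresponding value of $d$. Thus for two curves the interpolating polynomial has degree at most $d_0$ in each $Y_k$ and degree $O(\ell)$ in each $Z_k$, independently of $\eta$.

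\section{Codes defined over a subfield: proof of Theorem \ref{thm:main}(a)}\label{sec:sub}

Let $\phi$ be the automorphism of $K=\F\otimes_{\F_{q_0}}\F_{q_0}(X)$ that raises constants to the power $\kappa$ and fixes $\F_{q_0}(X)$. It acts on polynomials through their coefficients. Because the points are $\F_{q_0}$-rational, $\phi$ preserves each $\ord_{P_i}$ and each $\cL(jP_\infty)$, and $f^\phi(P_i)=f(P_i)^\kappa$. So if $(z,f)$ is close for $r$, then $(z^\kappa,f^\phi)$ is close for $r^\phi$, \emph{with the same agreement set}.

By \eqref{eq:exc} and \eqref{eq:Q}, Theorem~\ref{thm:main}(a) follows from the next proposition.

\begin{prop}\label{prop:sub}
There is $C_1=C_1(\rho)$ such that the following holds. If $R\in K[Y,Z]$ is irreducible with $a=\deg_YR\ge2$ and $b=\wt R$, and if $\kappa>C_1ab$, then $M(R)=O(\kappa ab)$.
\end{prop}

Let $R$ vanish on a family $S$ of size $M$. We may assume $M\ge2b/(\sqrt\rho-\rho)$. Then \eqref{eq:active} gives $n'\ge(\sqrt\rho+\rho)n/2$, so
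\begin{equation}\label{eq:theta}
\frac m{n'}\le\theta:=\frac{2\rho}{\sqrt\rho+\rho}<1 .
\end{equation}
For $z\in S$ put $x_z=(f_z,f_z^\phi,z,z^\kappa)$. Both $R(Y_1,Z_1)$ and $R^\phi(Y_2,Z_2)$ vanish at $x_z$. We find a third equation.

\begin{lemma}\label{lem:third}
There is a nonzero $T\in K[Y_1,Y_2,Z_1,Z_2]$ that vanishes at every $x_z$, has degree at most $\min(a-1,d_0)$ in each $Y_k$, and has degree $O(b/a)$ in each $Z_k$.
\end{lemma}

\begin{proof}
If $a>d_0$, apply the two-curve interpolation to $r$ and $r^\phi$, and note that $\ell\le b/a$.

Now let $2\le a\le d_0$, so that constants depending on $a$ are $O(1)$. Let $V$ be the $K$-span of the monomials $Y_1^{j_1}Y_2^{j_2}Z_1^{k_1}Z_2^{k_2}$ with $j_1,j_2<a$ and $k_1,k_2<D$, where $D$ is chosen below. Suppose that no nonzero element of $V$ vanishes at all $x_z$. Then the matrix of values of these monomials has a nonzero minor $\Delta$ of full size $a^2D^2$. We have
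\[
\Delta\in\cL(\omega D^2G),\qquad\text{where }\omega=\sum_{j_1,j_2<a}(j_1+j_2)=a^2(a-1)>0 .
\]
We claim that there is an integer $C_2=O(1)$ such that, if $D>C_2b$, then
\begin{equation}\label{eq:claim}
\ord_{P_i}\Delta\ge\omega(D-C_2b)^2\qquad\text{for every active }i.
\end{equation}
The claim gives $n'(D-C_2b)^2\le mD^2$. This contradicts \eqref{eq:theta} for $D=C_3b$, where $C_3=O(1)$ is an integer with $1-C_2/C_3>\sqrt\theta$. So the claim implies the lemma.

Fix an active $i$. Write $\cO=\cO_{P_i}$, $\mu=\mu_i$, $U=U_i$ and $c=c_i$, and let $\pi$ be a uniformizer. Suppose $T_1,T_2,\ldots\in V$ have coefficients in $\cO$ and linearly independent reductions, and that $\ord_{P_i}T_j(x_z)\ge w_j$ for all $z\in S$. Then the $T_j$ extend to an $\cO$-basis of the $\cO$-span of the monomials, so $\ord_{P_i}\Delta\ge\sum_jw_j$. We construct such polynomials in two cases.

\smallskip
\emph{Case $\mu=a$.} The reduction of $R$ is $c(Z)(Y-r_i(Z))^a$. So every $z\in S$ has $c(z)=0$ or $i\in I_z$. Consider
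\[
c(Z_1)\,(Y_1-r_i(Z_1))^{j_1}(Y_2-r_i^\phi(Z_2))^{j_2}Z_1^{k_1}Z_2^{k_2},\qquad j_1,j_2<a,\quad k_1,k_2<D-b .
\]
These polynomials lie in $V$, have coefficients in $\F$, and are linearly independent. Each has order at least $j_1+j_2$ at every $x_z$. This gives \eqref{eq:claim}.

\smallskip
\emph{Case $0<\mu<a$.} We lift the factorization \eqref{eq:red} modulo $\pi^\omega$. Put $W=Y-r_i(Z)$ and write $R\equiv\sum_{h<\omega}R^{(h)}\pi^h\pmod{\pi^\omega}$. Each $R^{(h)}\in\F[W,Z]$ has $W$-degree at most $a$ and $Z$-degree at most $b$. We have $R^{(0)}=W^\mu U$ and $U\equiv c\pmod W$.

Set $E_0=W^\mu$ and $F_0=U$. For $0<h<\omega$, define $E_h,F_h\in\F[Z,1/c][W]$ by
\[
E_hU+F_hW^\mu=R^{(h)}-\sum_{0<j<h}E_jF_{h-j},\qquad \deg_WE_h<\mu,\quad\deg_WF_h\le a-\mu .
\]
Explicitly, $E_h$ is the right side multiplied by $U^{-1}$ modulo $W^\mu$, and this determines $F_h$. All the $W$-coefficients of the $E_h$ and $F_h$ arise from those of the $R^{(h)}$, and from $1/c$, by a number of ring operations bounded in terms of $a$. So there is an integer $u=O(1)$ such that
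\[
E=c^u\sum_{h<\omega}E_h\pi^h,\qquad F=c^u\sum_{h<\omega}F_h\pi^h
\]
lie in $c\cdot\cO[Y,Z]$ and have $Z$-degree at most $C_2b$, with $C_2=O(1)$. Both have $Y$-degree less than $a$ and nonzero reduction, and $EF\equiv c^{2u}R\pmod{\pi^\omega}$.

For $z\in S$ there are three possibilities.
\begin{itemize}
\item If $c(z)=0$, then $E(f_z,z)=0$.
\item If $c(z)\ne0$ and $i\in I_z$, then $F(f_z,z)\equiv c(z)^{u+1}\pmod\pi$ is a unit. So $E(f_z,z)$ has order at least $\omega$.
\item If $c(z)\ne0$ and $i\notin I_z$, then $E(f_z,z)$ is a unit. So $F(f_z,z)$ has order at least $\omega$, and so does its conjugate $F^\phi(f_z^\phi,z^\kappa)$.
\end{itemize}
Thus $E(Y_1,Z_1)F^\phi(Y_2,Z_2)$ has order at least $\omega$ at every $x_z$. Its multiples by $Z_1^{k_1}Z_2^{k_2}$ with $k_1,k_2<D-C_2b$ lie in $V$ and have linearly independent reductions. This gives \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
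First suppose $R$ is reducible over $\overline K$. Let $R'$ be an irreducible factor over $\overline K$, of degrees $(a',b')$ in $(Y,Z)$. Then $a'\ge1$, because the $Y$-coefficients of $R$ are coprime. Let $S'\subseteq S$ be the subfamily on which $R'$ vanishes. Vanishing on $S'$ is a system of linear conditions defined over $K$. So some nonzero $R''\in K[Y,Z]$ of degrees at most $(a',b')$ vanishes on $S'$. If $R'$ divided $R''$, then $R''$ would be a scalar multiple of $R'$, and hence a proper factor of $R$ over $K$. So (Res) gives $|S'|\le2a'b'$. Summing over the factors $R'$ gives $M\le2ab$.

Now suppose $R$ is absolutely irreducible. Then so is $R^\phi$, and the product of the two plane curves is integral. Hence
\[
K(Z_1,Z_2)[Y_1,Y_2]\big/\bigl(R(Y_1,Z_1),\,R^\phi(Y_2,Z_2)\bigr)
\]
is a field, with basis $Y_1^{j_1}Y_2^{j_2}$ for $j_1,j_2<a$. The polynomial $T$ of Lemma~\ref{lem:third} is nonzero in this field. So $T(y_1,y_2,Z_1,Z_2)\ne0$ for all roots $y_1$ of $R(Y_1,Z_1)$ and $y_2$ of $R^\phi(Y_2,Z_2)$ in $\overline{K(Z_1,Z_2)}$. Form the iterated resultant
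\[
\cN=\Res_{Y_2}\bigl(R^\phi(Y_2,Z_2),\ \Res_{Y_1}(R(Y_1,Z_1),T)\bigr)\in K[Z_1,Z_2],
\]
using formal degrees $(a,d_0)$ for the inner resultant and $(a,ad_0)$ for the outer one. Up to powers of the leading coefficients of $R$ and $R^\phi$, it equals $\prod_{y_1,y_2}T(y_1,y_2,Z_1,Z_2)$. So $\cN\ne0$.

If $T$ has degree at most $D=O(b/a)$ in each $Z_k$, then $\cN$ has degree at most $a^2D+d_0ab$ in each variable. Choose $C_1$ so that this is at most $C_1ab$. Since $\cN$ lies in the ideal generated by the three equations, $\cN(z,z^\kappa)=0$ for all $z\in S$. Since $\kappa>C_1ab$, distinct monomials of $\cN$ remain distinct in $\cN(Z,Z^\kappa)$. This polynomial is therefore nonzero, and $M\le(\kappa+1)C_1ab$.
\end{proof}

\section{Large characteristic: proof of Theorem \ref{thm:main}(b)}\label{sec:char}

For nonzero $R=\sum R_{jk}Y^jZ^k\in K[Y,Z]$, let $H_R$ be the least divisor such that $R_{jk}\in\cL(H_R-jG)$ for all $j,k$. Its coefficient at $P$ is $H_R(P)=\max_{j,k}(jG(P)-\ord_PR_{jk})$. Clearly $\deg H_R\ge0$, and Gauss's lemma gives $H_{RR'}=H_R+H_{R'}$. The polynomial $Q$ of Section~\ref{sec:interp} has $H_Q\le(sA-1)P_\infty$ with $s=\lceil2/\eta\rceil$. So every factor $R$ of $Q$ has $\deg H_R=O(n/\eta)$.

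\begin{prop}\label{prop:char}
Let $R\in K[Y,Z]$ be irreducible, with $a=\deg_YR\ge2$ and $b=\wt R$, and put $h=2a\deg H_R$. If $p>\max(b,h)$, then $M(R)=O\bigl(\ell ab\,(1+h/n)\bigr)$.
\end{prop}

For the factors of $Q$ we have $b=O(\ell/\eta^2)$ and $h=O(n/\eta^2)$. So the proposition applies when $p\ge C(n+\ell)/\eta^2$. By \eqref{eq:Q}, the sum of the resulting bounds is $O(\ell^2/\eta^5)$, which proves Theorem~\ref{thm:main}(b). The rest of this section proves the proposition.

\subsection{The discriminant curve}

For a point $P$ with uniformizer $\pi$, and for $f\in K$, put
\[
R^P(Y,Z)=\pi^{H_R(P)}R(\pi^{-G(P)}Y,Z)\in\cO_P[Y,Z],\qquad f^P=\pi^{G(P)}f .
\]
Then $f\in\cL(G)$ if and only if $f^P\in\cO_P$ for all $P$. At $P=P_i$ this is the scaling used in \eqref{eq:red}.

Write $R_Y$ and $R_Z$ for the partial derivatives. Since $R$ is irreducible and $2\le a<p$, the polynomial
\[
\Delta(Z)=R(0,Z)\,\Res_Y(R,R_Y)\in K[Z]
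\]
is nonzero. It has degree at most $2ab$. Up to sign, it is the product of the constant term, the leading coefficient and the discriminant of $R$ as a polynomial in $Y$. The same expression formed from $R^P$ is
\[
\Delta^P=\pi^{2aH_R(P)-a^2G(P)}\Delta\in\cO_P[Z].
\]
So the $\Delta^P$ are local equations of an effective divisor on $X\times\mathbb A^1$. Delete its components of the form $X_z=X\times\{z\}$, which correspond to the roots of $\Delta$ in $\F$. Let $\cD$ be the closure of the rest in $X\times\mathbb P^1$, with multiplicities, and let $\cD_{\red}$ be its reduced divisor. If $\Phi$ denotes a fibre $\{P\}\times\mathbb P^1$, then
\begin{equation}\label{eq:bideg}
\cD\cdot X_z\le h,\qquad\cD\cdot\Phi\le2ab,\qquad\cD\cdot\cD_{\red}\le4abh .
\end{equation}
The last inequality follows from the first two, because $X_z$ and $\Phi$ generate the divisors on $X\times\mathbb P^1$ modulo numerical equivalence.

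Let $z\in\F$ with $\Delta(z)\ne0$. Call $(P,z)$ \emph{bad} if $\cD_{\red}$ and $X_z$ have intersection multiplicity at least $2$ there. Put
\[
\beta_z=\sum_{P:\ (P,z)\text{ bad}}\ord_P\Delta^P(z).
\]
This is the intersection number of $\cD$ and $X_z$ at the bad points. It is at least the number of bad points on $X_z$.

\begin{lemma}\label{lem:bad}
$\sum_z\beta_z\le8ab(h+g)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an irreducible component of $\cD$. It maps onto $\mathbb P^1$ with degree $\Gamma\cdot X_z\le h<p$, so this map is separable. Let $\psi$ run over local equations of $\cD_{\red}$. Restricted to $\Gamma$, their differentials in the $X$ direction, $(\partial\psi/\partial\pi)\,d\pi$, glue to a section of $\cO(\cD_{\red})\otimes\Omega_X$. By separability, a general $X_z$ meets $\Gamma$ transversally at smooth points of $\cD_{\red}$. So the section is nonzero, and its zero scheme has length
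\[
\Gamma\cdot\cD_{\red}+(2g-2)\,\Gamma\cdot\Phi .
\]
Let $(P,z)\in\Gamma$ be bad, and let $\gamma$ be a local equation of $\Gamma$ there. Let $u$ and $u'$ be the orders of $\gamma$ and $\psi$ on $X_z$ at this point. Then $u'\ge\max(u,2)$. The local length of the zero scheme is at least
\[
\dim_\F\cO_{(P,z)}\big/(\gamma,\ \partial\psi/\partial\pi,\ Z-z)\ \ge\ \min(u,u'-1)\ \ge\ u/2 .
\]
Sum over the bad points, and then over the components $\Gamma$ with their multiplicities in $\cD$. This gives $\sum_z\beta_z\le2(\cD\cdot\cD_{\red}+2g\,\cD\cdot\Phi)$. Now apply \eqref{eq:bideg}.
\end{proof}

\subsection{Expanding the root in the parameter}

Let $R$ vanish on a family $S$. Discard the at most $2ab$ parameters with $\Delta(z)=0$. For each remaining $z$ we have $R_Y(f_z,z)\ne0$. So there is a unique series
\[
y=\sum_{j\ge0}y_j\zeta^j\in K[[\zeta]]\qquad\text{with}\quad y_0=f_z,\quad R(y,z+\zeta)=0 .
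\]
We use Abhyankar's lemma in the following form \cite[Exp.~XIII, 5.3]{SGA}. \emph{Let $\Lambda=\F[[\tau,\zeta]]$. Every connected finite \'etale Galois extension of $\Lambda[1/\tau]$ of degree $\nu$ prime to $p$ is $\Lambda[\tau^{\pm1/\nu}]$.} Part (ii) below is a form of the classical Abhyankar--Jung argument.

\begin{lemma}\label{lem:poles}
Let $P$ be any point of $X$.
\begin{enumerate}
\item[(i)] For $j\ge1$ we have $\ord_Py_j^P\ge-(2j-1)\ord_P\Delta^P(z)$.
\item[(ii)] If $(P,z)$ is not bad, then $y_j^P\in\cO_P$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the superscript $P$. Thus $f_z$ and the coefficients of $R$ lie in $\cO_P$.

(i) Put $\delta=R_Y(f_z,z)$. It divides $\Delta(z)$ in $\cO_P$, because the resultant lies in the ideal $(R,R_Y)$. The polynomial $\delta^{-2}R(f_z+\delta Y',z+\delta^2\zeta')$ in $Y',\zeta'$ has coefficients in $\cO_P$. Its constant term is zero and its coefficient of $Y'$ is $1$. So it has a root $Y'\in\zeta'\cO_P[[\zeta']]$. By uniqueness of $y$, we get $y_j\in\delta^{1-2j}\cO_P$.

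(ii) Let $\Lambda=\F[[\pi,\zeta]]$ be the completed local ring at $(P,z)$, where $\zeta=Z-z$. Since the point is not bad, $\Delta$ is a unit times a power of some $\tau\in\Lambda$ for which $\tau(\pi,0)$ has order one. (If the point is not on $\cD$, take $\tau=\pi$.) Then $\Lambda=\F[[\tau,\zeta]]$, and the constant term, leading coefficient and discriminant of $R$ are units in $\Lambda[1/\tau]$.

Thus $R$ defines a finite \'etale extension of $\Lambda[1/\tau]$. Its Galois group has order dividing $a!$, which is prime to $p$. By Abhyankar's lemma, $R$ splits over $\Lambda[\tau^{\pm1/\nu}]$ for some $\nu$ prime to $p$.

Setting $\zeta=0$ maps this ring to $\F((\tau^{1/\nu}))$, compatibly with the action of the $\nu$-th roots of unity on $\tau^{1/\nu}$. Since the discriminant is a unit, the roots of $R$ map bijectively to the roots of $R(Y,z)$. The root $f_z$ is invariant under the action, so the root $\tilde y$ above it is invariant too. Hence $\tilde y\in\Lambda[1/\tau]$.

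Since $\tilde y$ divides the constant term of $R$, it is a unit of $\Lambda[1/\tau]$. So it equals $\tau^k$ times a unit of $\Lambda$, for some integer $k$. Setting $\zeta=0$ shows that $k=\ord_Pf_z\ge0$. Hence $\tilde y\in\Lambda$. Finally $\tilde y=y$, by uniqueness of the lift of $f_z$ in $\F((\pi))[[\zeta]]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:char}}

We bound separately the number of parameters with $y_{\ell+1}\ne0$ and the number with $y_{\ell+1}=0$.

\paragraph{Parameters with $y_{\ell+1}\ne0$.}
Let $\gamma_z$ be the number of coordinates $i$ with $c_i(z)=0$. Then $\sum_z\gamma_z\le nb$. Suppose that $i\in I_z$, that $c_i(z)\ne0$, and that $(P_i,z)$ is not bad. By Lemma~\ref{lem:poles}(ii), $y$ has a reduction $\bar y\in\F[[\zeta]]$ at $P_i$, and \eqref{eq:red} gives
\[
\bigl(\bar y-r_i(z+\zeta)\bigr)^{\mu_i}\,U_i(\bar y,z+\zeta)=0 .
\]
The second factor has constant term $c_i(z)\ne0$. So $\bar y=r_i(z+\zeta)$, and in particular $y_{\ell+1}(P_i)=0$.

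Thus $y_{\ell+1}$ has at least $A-\gamma_z-\beta_z$ zeros. By Lemma~\ref{lem:poles}, it has at most $m+(2\ell+1)\beta_z$ poles, counted with multiplicity. So $y_{\ell+1}\ne0$ implies
\[
\gamma_z+(2\ell+2)\beta_z\ge A-m\ge(\sqrt\rho-\rho)n .
\]
By Lemma~\ref{lem:bad} and $g\le n$, this holds for only $O(\ell ab(1+h/n))$ parameters.

\paragraph{Parameters with $y_{\ell+1}=0$.}
Let $\Theta=R_Y\partial_Z-R_Z\partial_Y$, and define
\[
N_1=-R_Z,\qquad N_{j+1}=R_Y\,\Theta(N_j)-(2j-1)N_j\,\Theta(R_Y).
\]
These polynomials do not depend on $z$, and $N_j$ has degrees at most $((2j-1)a,(2j-1)b)$ in $(Y,Z)$. Implicit differentiation gives
\[
\frac{d^jy}{d\zeta^j}=\frac{N_j(y,z+\zeta)}{R_Y(y,z+\zeta)^{2j-1}} .
\]
So $y_{\ell+1}=0$ implies $N_{\ell+1}(f_z,z)=0$. If $R\nmid N_{\ell+1}$, then (Res) bounds the number of such parameters by $2(2\ell+1)ab$.

Suppose instead that $R\mid N_{\ell+1}$, and take any remaining $z$. Then $d^{\ell+1}y/d\zeta^{\ell+1}=0$, so $y_j=0$ for $\ell<j<p$. Put $v=\sum_{j\le\ell}y_j(Z-z)^j$. The polynomial $R(v(Z),Z)$ has degree at most $b<p$ and vanishes to order at least $p$ at $z$. So it is zero, and $Y-v$ divides $R$. This contradicts the irreducibility of $R$, since $a\ge2$. \qed

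\section{Beyond the Johnson radius: proof of Theorem \ref{thm:list}}

Let $\phi$ be as in Section~\ref{sec:sub}, with $\kappa=q_0$. Put $D=(t+1)\ell$ and $h'=(\ell+1)h$.

\paragraph{A linear relation among the conjugates.}
We seek $U_0,\dots,U_t\in\cL_q(hP_\infty)[Z_0,\dots,Z_t]$, of degree less than $D$ in each variable, such that
\begin{equation}\label{eq:rel}
\sum_{k=0}^tU_k(P_i;Z_0,\dots,Z_t)\,r_i^{\phi^k}(Z_k)=0\qquad(1\le i\le n).
\end{equation}
There are at least $(t+1)(h+1-g)D^{t+1}>2nD^{t+1}$ unknowns. Each identity involves at most $D^{t+1}+(t+1)\ell D^t=2D^{t+1}$ monomials. So there is a solution with some $U_j\ne0$. Since $D\le q_0$, the polynomial $U_j(Z,Z^{q_0},\dots,Z^{q_0^t})$ is nonzero and has degree less than $q_0^{t+1}$. Discard its roots.

\paragraph{Close pairs lie on curves with few extra poles.}
Let $(z,f)$ be a close pair with $z$ not discarded, and let $I$ be its agreement set. In \eqref{eq:rel}, substitute $Z_k=z^{q_0^k}$ for all $k\ne j$, and write $Z$ for $Z_j$. For $i\in I$ we have $r_i^{\phi^k}(z^{q_0^k})=f^{\phi^k}(P_i)$. After applying $\phi^{-j}$, we obtain
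\[
U(P_i,Z)\,r_i(Z)=V(P_i,Z)\qquad(i\in I),
\]
where $U\in\cL_q(hP_\infty)[Z]$ is nonzero of degree less than $D$, and $V\in\cL_q((m+h)P_\infty)[Z]$.

Since $q\ge D+\ell$, there are distinct $\xi_0,\dots,\xi_\ell\in\F_q$ with all $U(\xi_k)\ne0$. Put $\lambda=\prod_kU(\xi_k)\in\cL_q(h'P_\infty)$. Let $v\in\F_q(X)[Z]$ be the polynomial of degree at most $\ell$ with $v(\xi_k)=V(\xi_k)/U(\xi_k)$. By Lagrange interpolation, $\lambda v$ has coefficients in $\cL_q((m+h')P_\infty)$, and
\[
(\lambda v)(P_i,Z)=\lambda(P_i)\,r_i(Z)\qquad(i\in I).
\]
So $\lambda v(z)-\lambda f$ has at least $n-e>m+h'$ zeros, and hence $f=v(z)$.

\paragraph{At most $L$ polynomials $v$ arise.}
Suppose distinct $v_0,\dots,v_L$ arise, with multipliers $\lambda_0,\dots,\lambda_L$. Put $\lambda^*=\prod_k\lambda_k$. The $\lambda^*v_k$ are distinct elements of
\[
\cL_{q_0}(m^+P_\infty)\otimes_{\F_{q_0}}\F_q[Z]_{\le\ell}.
\]
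Each agrees with the word $(\lambda^*(P_i)r_i(Z))_i$ in at least $n-e$ coordinates. Apply a uniformly random $\F_{q_0}$-linear functional $\F_q[Z]_{\le\ell}\to\F_{q_0}$. Two given elements have the same image with probability at most $1/q_0$. Since $q_0>\binom{L+1}2$, some functional keeps all $L+1$ of them distinct. As $m^+<n$, their images give $L+1$ distinct codewords in one ball of radius $e$, a contradiction.

Finally, if one of the polynomials $v$ is not a code curve, then $v(z)\in\cL_q(G)$ for at most $\ell$ values of $z$, by Lagrange interpolation. Discarding these at most $\ell L$ parameters completes the proof. \qed

\begin{thebibliography}{99}
\small
\bibitem{AGG} O. Alrabiah, R. Goyal, V. Guruswami. Combinatorial limitations of list-decoding Reed--Solomon codes. arXiv:2611.07607, 2026.
\bibitem{BCHKS} E. Ben-Sasson, D. Carmon, U. Hab\"ock, S. Kopparty, S. Saraf. On proximity gaps for Reed--Solomon codes. ECCC TR25-169, 2025.
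\bibitem{BCIKS} E. Ben-Sasson, D. Carmon, Y. Ishai, S. Kopparty, S. Saraf. Proximity gaps for Reed--Solomon codes. \emph{J. ACM} 70, 2023.
\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity. arXiv:2609.08005, 2026.
\bibitem{CWYZ} A. Chiesa, G. Weissenberg, E. Yogev, K. Z. Zheng. Affine combiners for Reed--Solomon proximity gaps. arXiv:2611.15128, 2026.
\bibitem{CS} D. Coppersmith, M. Sudan. Reconstructing curves in three (and higher) dimensional space from noisy data. STOC 2003.
\bibitem{DKT} Dao, Kominers, Thaler. Preprint, 2026. Bounds as quoted in \cite{LXYZ} and \cite{CWYZ}.
\bibitem{GaS} A. Garcia, H. Stichtenoth. A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vl\u adu\c t bound. \emph{Invent. Math.} 121, 1995.
\bibitem{GG} R. Goyal, V. Guruswami. Optimal proximity gaps for subspace-design codes and (random) Reed--Solomon codes. ECCC TR25-166, 2025.
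\bibitem{GGSW} R. Goyal, V. Guruswami, Y. Sun, M. Wootters. Locality of curve-decoding and improved proximity gaps. arXiv:2607.08516, 2026.
\bibitem{SGA} A. Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1). Lecture Notes in Mathematics 224, Springer, 1971.
\bibitem{GS} V. Guruswami, M. Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory} 45, 1999.
\bibitem{GX} V. Guruswami, C. Xing. List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. STOC 2013.
\bibitem{Jer} F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870, 2026.
\bibitem{LXYZ} S. Li, C. Xing, C. Yuan, R. Zhu. On proximity gaps for one-point algebraic geometric codes. arXiv:2610.39256, 2026.
\bibitem{PV} F. Parvaresh, A. Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. FOCS 2005.
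\bibitem{PS} A. Polishchuk, D. Spielman. Nearly-linear size holographic proofs. STOC 1994.
\bibitem{YZ} C. Yuan, R. Zhu. Thresholds for local coordinate-wise linear properties of random one-point AG codes. arXiv:2610.12019, 2026.
\end{thebibliography}

\end{document}
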